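# A short proof of the dominance of slow solutions under damping $\alpha/t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Xiao proved that, under structural assumptions on $A$, $F$ and $\alpha$, the energy of a solution of $u''+\frac{\alpha}{t}u'+Au+\nabla F(u)=0$ is bounded below by $ct^{-\alpha}$ unless both initial data lie in $\ker A$. We prove this, and the matching upper bounds, from the energy identity for $t^{\alpha/2}u$ and Gronwall's inequality. The lower bound holds for a larger range of $\alpha$ than was known. A short additional argument removes the logarithm from the upper bound at the critical value of $\alpha$.

## 1. Setting and results

Let $H$ be a real Hilbert space with norm $|\cdot|$, and let $A\ge0$ be self-adjoint on $H$. Put $V=D(A^{1/2})$, with norm $\|v\|^2=|v|^2+|A^{1/2}v|^2$. Let $Q$ be the orthogonal projection onto $(\ker A)^\perp$.

Throughout, $F:V\to[0,\infty)$ is differentiable, $F(0)=0$, the gradient $\nabla F:V\to H$ is Lipschitz on bounded sets, and for some $s>2$,
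$$sF(v)\le\langle\nabla F(v),v\rangle\qquad(v\in V).$$
These are assumptions (H1) and (H2)(1) of [1]. We write
$$\beta=\frac{2s}{s-2},\qquad\text{so that}\qquad \frac1\beta=\frac12-\frac1s .$$

Fix $\alpha,t_0>0$. Let $u\in C([t_0,\infty);V)\cap C^1([t_0,\infty);H)$ be a mild solution of
$$u''+\frac\alpha t u'+Au+\nabla F(u)=0,\qquad u(t_0)=u_0,\quad u'(t_0)=u_1. \tag{1}$$
The energy of $u$ and that of its range component are
$$E=\tfrac12|u'|^2+\tfrac12|A^{1/2}u|^2+F(u),\qquad E_Q=\tfrac12|Qu'|^2+\tfrac12|A^{1/2}u|^2 .$$
Note that $E\ge E_Q$, and that $E_Q(t_0)>0$ exactly when $(u_0,u_1)\notin\ker A\times\ker A$.

The following conditions, each required for all $v\in V$, are assumed only where stated. Here $\nu,L,R>0$, and the function $M$ is bounded on bounded sets.

- **(Gap)** $\ \nu|Qv|^2\le|A^{1/2}v|^2$. If also $Q=I$, we call $A$ *coercive*.
- **(F1)** $\ |\nabla F(v)|\le L\|v\|^{s-1}$.
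- **(F2)** $\ |v|^s\le M(|A^{1/2}v|)\,\big(|A^{1/2}v|^2+F(v)\big)$.
- **(F3)** $\ |Q\nabla F(v)|\le R\|v\|^{s-2}|A^{1/2}v|$.

Condition (F1) follows from (H2)(2) of [1], since $\nabla F(0)=0$. Conditions (F2) and (F3) are (H3) of [1], up to the value of $R$.

The positive constants $c,C$ may change from line to line. They depend only on $\alpha$, $t_0$, the quantities in the assumptions, and an upper bound for $E(t_0)$.

**Theorem.** *The following estimates hold for all $t\ge t_0$.*

**(a)** *Let $A$ be coercive and $\alpha>0$. Then $E(t)\le CE(t_0)t^{-\alpha}$, with $C$ depending only on $\alpha,\nu,t_0$. If (F1) holds, then also $E(t)\ge cE(t_0)t^{-\alpha}$.*

**(b)** *If (F2) holds and $0<\alpha<\beta$, then $E(t)\le Ct^{-\alpha}$.*

**(c)** *If (Gap), (F2) and (F3) hold and $\alpha>\beta/2$, then*
$$cE_Q(t_0)\,t^{-\alpha}\le E_Q(t)\le CE_Q(t_0)\,t^{-\alpha}.$$
*In particular, $\inf_{t\ge t_0}t^\alpha E(t)>0$ for all data outside $\ker A\times\ker A$.*

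### Previous results

For $F=0$, two-sided energy estimates follow from Wirth's modified scattering theory [2]. For $A=0$, optimal rates were found by Aujol, Dossal and Rondepierre [3]. For constant damping, Ghisi, Gobbino and Haraux [4] constructed an open set of slow solutions.

For equation (1), the best results, and the only proofs I know, are those of Luo and Xiao.

- Part (a) corresponds to [1, Theorems 3.4 and 3.5].
- The last assertion of (c) is [1, Theorems 4.7 and 4.8], for $\frac{s+2}{s-2}\le\alpha\le\beta$.
- Part (b), for $\frac{s+2}{s-2}\le\alpha<\beta$, is an earlier theorem of theirs, quoted as [1, Theorem 4.1]. At $\alpha=\beta$ their upper bound is $O(t^{-\beta}\log t)$; see [1, (1.6)].

### What is new

The main contribution is the proof in Section 2, which uses no result of [1] or its predecessors.

The proof in [1] has eight lemmas. It first establishes decay rates with an $\varepsilon$-loss, using perturbed Lyapunov functionals, and then sharpens them beyond a succession of large threshold times. It treats $\alpha\le2$ and $\alpha>2$ separately.

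We use the plain energy $W$ of $y=t^{\alpha/2}u$, together with its range part $W_Q$. The principal functional of [1] is $W-\frac{\alpha(\alpha-2)}{8t^2}|y|^2$, which can be negative, whereas $W\ge0$ for all $t$ and $\alpha$. We bound each error term by the functional being differentiated, or by a power of it. This removes the perturbed functionals, the threshold times, the case distinction, and the preliminary decay estimate for the range component.

The substitution $y=t^{\alpha/2}u$ is the classical Liouville transform; see [5] for its use with this damping. The idea of estimating the range component separately comes from [1, 4].

The statement also improves. The lower bound holds for every $\alpha>\frac{s}{s-2}$, with a constant proportional to $E_Q(t_0)$, and (b) needs no lower restriction on $\alpha$. Section 3 removes the logarithm at $\alpha=\beta$ under the hypotheses of (c). Section 4 recovers the explicit constants stated in [1].

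## 2. Proof of the theorem

### Standard facts

If $x\in C(V)\cap C^1(H)$ is a mild solution of $x''+Ax=g$ with $g\in C(H)$, then
$$\tfrac12\big(|x'|^2+|A^{1/2}x|^2\big)'=\langle g,x'\rangle. \tag{2}$$
To see this, apply the spectral projection $\mathbf 1_{[0,n]}(A)$, which makes the equation classical, and let $n\to\infty$ in the integrated form of (2). The same projections justify the substitutions below.

Also $(F(u))'=\langle\nabla F(u),u'\rangle$, by the mean value theorem and the continuity of $\nabla F:V\to H$. In particular, $E'=-\frac\alpha t|u'|^2\le0$.

We use Gronwall's inequality in both directions. Let $X\ge0$ be $C^1$ and let $0\le k\in L^1(t_0,\infty)$. Then $X'\le kX$ implies $X\le e^{\|k\|_1}X(t_0)$, and $X'\ge-kX$ implies $X\ge e^{-\|k\|_1}X(t_0)$.

### The two identities

Put $y=t^{\alpha/2}u$ and $\kappa=\alpha(\alpha-2)/4$. Then
$$y'=t^{\alpha/2}u'+\frac{\alpha}{2t}\,y,\qquad y''+Ay=\kappa t^{-2}y-t^{\alpha/2}\nabla F(u).$$
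Define
$$W=\tfrac12|y'|^2+\tfrac12|A^{1/2}y|^2+t^\alpha F(u),\qquad W_Q=\tfrac12|Qy'|^2+\tfrac12|A^{1/2}y|^2,$$
and let $D=\langle\nabla F(u),u\rangle-2F(u)\ge0$. Applying (2) to $y$ and to $Qy$ gives
$$W'=\kappa t^{-2}\langle y,y'\rangle-\tfrac\alpha2\,t^{\alpha-1}D, \tag{3}$$
$$W_Q'=\big\langle\kappa t^{-2}Qy-t^{\alpha/2}Q\nabla F(u),\,Qy'\big\rangle. \tag{4}$$

Under (Gap), the vectors $Qy'$ and $t^{\alpha/2}Qu'$ differ by at most $\frac{\alpha}{2t_0\sqrt\nu}|A^{1/2}y|$ in norm. With $K=\big(1+\frac{\alpha}{2t_0\sqrt\nu}\big)^2$, the triangle inequality therefore gives
$$K^{-1}t^\alpha E_Q\le W_Q\le Kt^\alpha E_Q. \tag{5}$$

### Proof of (a)

Here $Q=I$, so adding $t^\alpha F(u)$ in (5) gives $K^{-1}t^\alpha E\le W\le Kt^\alpha E$. It suffices to compare $W$ with $W(t_0)$.

Coercivity gives $|\langle y,y'\rangle|\le W/\sqrt\nu$. Thus $W'\le|\kappa|\nu^{-1/2}t^{-2}W$ by (3), and Gronwall's inequality gives the upper bound.

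Now assume (F1). Then $D\le L\|u\|^s\le C(t^{-\alpha}W)^{s/2}\le Ct^{-\alpha s/2}W$, because $W$ is bounded. By (3),
$$W'\ge-C\big(t^{-2}+t^{-1-\alpha(s-2)/2}\big)W .$$
The coefficient is integrable, so $W\ge cW(t_0)$. ∎

### Proof of (b)

Assume (F2), and for the moment let $\alpha>0$ be arbitrary. Since $|A^{1/2}u|^2\le2E(t_0)$, we have
$$\|u\|^s\le C\big(|A^{1/2}u|^2+F(u)\big)\le Ct^{-\alpha}W. \tag{6}$$
The first inequality also bounds $|u_0|$, so $W(t_0)\le C$. By (3) and (6),
$$W'\le|\kappa|\,t^{\alpha/2-2}|u|\,|y'|\le Ct^{\alpha/\beta-2}\,W^{1-1/\beta}.$$
Hence $\big((1+W)^{1/\beta}\big)'\le Ct^{\alpha/\beta-2}$. For any fixed $\sigma\le\alpha$ with $\sigma<\beta$, integration gives
$$W(t)^{1/\beta}\le C+Ct^{(\alpha-\sigma)/\beta}\int_{t_0}^\infty\tau^{\sigma/\beta-2}\,d\tau\le Ct^{(\alpha-\sigma)/\beta}.$$
Together with (6), this says
$$t^{-\alpha}W+\|u\|^s\le Ct^{-\sigma}. \tag{7}$$

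If $\alpha<\beta$, take $\sigma=\alpha$. Then
$$E\le2t^{-\alpha}W+\frac{\alpha^2}{4t^2}|u|^2\le C\big(t^{-\alpha}+t^{-2-2\alpha/s}\big)\le Ct^{-\alpha},$$
because $\alpha-2\alpha/s=2\alpha/\beta<2$. ∎

### Proof of (c)

Take $\sigma=\min\{\alpha,3\beta/4\}$ in (7). Then $\|u\|^{s-2}\le Ct^{-2\sigma/\beta}$, and $2\sigma/\beta>1$. By (4), (Gap) and (F3),
$$|W_Q'|\le\Big(\frac{|\kappa|}{\sqrt\nu\,t^2}+R\|u\|^{s-2}\Big)|A^{1/2}y|\,|Qy'|\le C\big(t^{-2}+t^{-2\sigma/\beta}\big)W_Q .$$
The coefficient is integrable, so $cW_Q(t_0)\le W_Q\le CW_Q(t_0)$. Now apply (5). ∎

## 3. The exact rate at the critical value

This section is not needed for the theorems of [1]. It shows that their lower bound is sharp at $\alpha=\beta$ as well.

**Proposition.** *If (Gap), (F2) and (F3) hold and $\alpha=\beta$, then $E(t)\le Ct^{-\beta}$ for all $t\ge t_0$.*

*Proof.* We use the parameter $\lambda=2\alpha/(s+2)$, which appears in [3] for the case $A=0$. Put
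$$x=t^\lambda u,\qquad\delta=\alpha-2\lambda=s\lambda-\alpha>0,\qquad\mu=\lambda(\alpha-\lambda-1).$$
Then $x''+Ax=-\delta t^{-1}x'+\mu t^{-2}x-t^\lambda\nabla F(u)$. Let
$$U=\tfrac12t^\delta\big(|x'|^2+|A^{1/2}x|^2\big)+t^\alpha F(u).$$
By (2) and the inequality $sF(u)\le\langle\nabla F(u),u\rangle$,
$$\begin{aligned}
tU'&=-\tfrac\delta2t^\delta|x'|^2+\tfrac\delta2t^\alpha|A^{1/2}u|^2+t^\alpha\big(\alpha F(u)-\lambda\langle\nabla F(u),u\rangle\big)+\mu t^{\delta-1}\langle x,x'\rangle\\
&\le-\delta U+\delta t^\alpha|A^{1/2}u|^2+|\mu|\,t^{\delta-1}|x|\,|x'| .
\end{aligned}$$
The term $t^\alpha|A^{1/2}u|^2$ is bounded, by (c). The first inequality in (6) gives $|u|^s\le Ct^{-\alpha}U$. Since $\alpha=\beta$, it follows that $t^{\delta/2}|x|=t^{\alpha/2}|u|\le CtU^{1/s}$. Also $t^{\delta/2}|x'|\le(2U)^{1/2}$. Therefore
$$tU'\le-\delta U+C+CU^{1-1/\beta}.$$
The right side is negative for large $U$, and $U(t_0)\le C$, so $U\le C$. Finally,
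$$E\le2t^{-\beta}U+\lambda^2t^{-2}|u|^2\le Ct^{-\beta},$$
because $2+2\beta/s=\beta$. ∎

Combining this with (b) and (c) gives the dominance of slow solutions, including the endpoint.

**Corollary.** *Assume (Gap), (F2), (F3) and $\frac{s}{s-2}<\alpha\le\frac{2s}{s-2}$. For all data outside $\ker A\times\ker A$, the function $t^\alpha E(t)$ stays between two positive constants on $[t_0,\infty)$.*

## 4. The precise formulations in [1]

**The constant in [1, Theorem 3.5].** That theorem asserts that, for some sufficiently large $t_4$,
$$|u'|^2+|A^{1/2}u|^2+F(u)\ge\tfrac14t_4^{-\alpha}t_0^{2\alpha}E(t_0)\,t^{-\alpha}\qquad(t\ge t_4).$$
This follows from (a) for any $t_4\ge t_0$ with $\frac14t_4^{-\alpha}t_0^{2\alpha}\le c$.

**The constant in [1, Theorem 3.4].** There the upper bound in (a) is written as $E(t)\le8T^\alpha E(t_0)t^{-\alpha}$ for $t\ge T$. The time $T\ge t_0$ satisfies, among other conditions,
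$$\nu T^2\ge\max\{\alpha|\alpha-1|,\ \alpha(\alpha+2)/4\}.$$
To recover the number $8$, consider the functional of [1],
$$G=W-\frac{\kappa}{2t^2}|y|^2=t^\alpha\Big(E+\frac{\alpha}{2t}\langle u,u'\rangle+\frac{\alpha}{4t^2}|u|^2\Big).$$
Young's inequality gives
$$-\tfrac14|u'|^2-\frac{\alpha(\alpha-1)}{4t^2}|u|^2\le t^{-\alpha}G-E\le\tfrac12|u'|^2+\frac{\alpha(\alpha+2)}{8t^2}|u|^2 .$$
By coercivity, $\frac12t^\alpha E\le G\le2t^\alpha E$ for $t\ge T$. Since $4\kappa\le\nu T^2$ and $\nu|y|^2\le4G$, identity (3) gives
$$G'\le\kappa t^{-3}|y|^2\le T^2t^{-3}G .$$
Hence $G(t)\le\sqrt e\,G(T)$, and $t^\alpha E(t)\le4\sqrt e\,T^\alpha E(T)\le8T^\alpha E(t_0)$.

**The linear case, [1, Corollary 4.9].** Let $F=0$ and assume (Gap). For every $\alpha>0$, identity (4) gives $|W_Q'|\le|\kappa|\nu^{-1/2}t^{-2}W_Q$. Moreover $(I-Q)u'=(t_0/t)^\alpha(I-Q)u_1$. So $E(t)$ lies between two positive multiples of
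$$E_Q(t_0)\,t^{-\alpha}+|(I-Q)u_1|^2\,t^{-2\alpha},$$
with constants depending only on $\alpha,\nu,t_0$. This gives that corollary with one necessary correction: its lower bound must exclude all data in $\ker A\times\ker A$, and not only $(0,0)$.
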